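# How to confirm a message across a relay: the Burnashev exponent of relay channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a discrete memoryless channel with feedback, the best error exponent with respect to expected decoding time is Burnashev's straight line. This paper finds the corresponding exponent for every discrete memoryless relay channel with feedback, at every positive rate below capacity. It is the value of a single-letter convex program and need not be a straight line. Optimal codes can need a middle phase in which the same symbols carry data to the destination and confirm the relay's decision.

For any number of relays, each hearing the outputs downstream of it, an upper bound is obtained from cuts that move toward the destination over time. The bound is attained whenever what each relay observes depends on no upstream input other than its predecessor's. In particular, a cascade of channels with capacities $C_k$ and zero-rate exponents $A_k$ has exponent $\min_{i\le k}A_k(1-R/C_i)$, so its reliability depends on the order of the hops.

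## I. Introduction

A receiver that may choose when to decode can refuse to act on a doubtful message. Feedback makes this especially valuable, because the transmitter sees the mistake that is about to be made and can spend channel uses on preventing it. In a network there are several places to make such a mistake. A relay that has decoded wrongly will go on to support the wrong message, and the source may be able to reach the destination only by first changing the relay's mind.

The relay channel with feedback is a natural place to study this, since its capacity has been known since Cover and El Gamal [3]. To our knowledge, its variable-length reliability function has not been determined. Section II reviews the setting and illustrates the issue with two hops. Section III proves an upper bound for any number of relays. Section IV builds a code that meets it for all three-node relay channels (Corollary IV.4) and for relay chains of any length (Corollary IV.3). For the remaining multi-relay networks we obtain upper and lower bounds only.

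Burnashev's theorem [1] has been extended to cost constraints [5] and Markov channels [6]. Truong and Tan [7] gave bounds for common-message broadcast that meet for degraded channels. The closest work is that of Heidari, Anastasopoulos and Pradhan [8], whose bounds for multiple-access channels already use a hybrid phase of data and confirmation. Work on exponents for relaying, such as [9]–[11], concerns fixed lengths.

Several ideas below are borrowed. Confirmation with retransmission is due to Yamamoto and Itoh [2], and splitting a converse into data and confirmation parts follows Berlin et al. [4]. Letting data serve as an implicit confirmation goes back to Kudryashov [12] and was developed in [13]. The data code is a form of decode-and-forward [3], [14], and cuts in a time-expanded network are familiar from [15].

## II. Review

### A. Variable-length codes

All logarithms are natural. For a channel $V$ with capacity $C$, Burnashev showed that the best exponent at rate $R$ is

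$$A\left(1-\frac RC\right),\qquad A=\max_{a,a'}D\big(V(\cdot|a)\,\|\,V(\cdot|a')\big). \tag{1}$$

The code of [2] sends data for a fraction $R/C$ of the time. It then repeats $a$ if the receiver's estimate is right and $a'$ if it is wrong. Unless the outputs look like $V(\cdot|a)$, everything starts over.

We use the Azuma–Hoeffding inequality and the following standard fact about types [16]. If a fixed sequence of length $m$ is sent through a memoryless channel $V$, the probability that input and output have joint type $Q$ is at most

$$\exp\big(-mD(Q_{Z|X}\|V|Q_X)\big). \tag{2}$$

This gives the usual packing bound. Suppose $U^m$ is drawn memorylessly from $P_{U|S}$ given $S^m$, conditionally independently of $Z^m$. For large $m$, the triple is typical for $P_{USZ}$ with probability at most $e^{-m(I(U;Z|S)-\delta)}$, where $\delta\to0$ with the typicality tolerance.

### B. Relaying with feedback

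There are nodes $0,\dots,K$ with $K\ge2$. Node $0$ is the source, node $K$ is the destination, and the others are relays. A memoryless channel with finite alphabets takes the input $x=(x_0,\dots,x_{K-1})\in\mathcal X$ to outputs $(Y_1,\dots,Y_K)$. Node $k\ge1$ observes

$$Z_k=(Y_k,\dots,Y_K),$$

whose law given $x$ is denoted $W_k(\cdot|x)$. The source observes $Z_1$. For $K=2$ this is the relay channel with feedback of [3].

**Definition II.1.** A *variable-length code* has a message $M$ uniform on a finite set $\mathcal M$. At each time $t$, the source's input is a function of $(M,Z_1^{t-1})$ and relay $k$'s input is a function of $Z_k^{t-1}$. The destination has a stopping time $\tau$ for its observations and an estimate $\widehat M(Z_K^\tau)$. Put $N=\mathbb E\tau$ and $P_e=\Pr(\widehat M\ne M)$.

**Definition II.2.** The *reliability function* $E(R)$ is the supremum of $\liminf(-\ln P_e)/N$ over sequences of codes with $N\to\infty$ and $\liminf(\ln|\mathcal M|)/N\ge R$.

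For $1\le k\le K$, *cut $k$* separates the nodes before $k$ from the rest. Write $x=(x_{<k},x_{\ge k})$ and let

$$d_k(x)=\max_{x':\,x'_{\ge k}=x_{\ge k}}D\big(W_k(\cdot|x)\,\|\,W_k(\cdot|x')\big).$$

Fix a maximizer $x'=\psi_k(x)$. This is the strongest objection the upstream nodes can make when node $k$ expects $x$. Call cut $k$ *finite* if $d_k(x)<\infty$ for all $x$. Let $\mathcal F$ be the set of finite cuts, and let $d^*$ bound $d_k$ on these cuts.

For a nonnegative vector $\mu$ on $\mathcal X$ with total mass $|\mu|$, define

$$I_k(\mu)=|\mu|\,I(X_{<k};Z_k|X_{\ge k}),\qquad D_k(\mu)=\sum_x\mu(x)d_k(x),$$

where $X\sim\mu/|\mu|$ and $I_k(0)=0$. The function $I_k$ is nonnegative, continuous, concave and homogeneous of degree one. Put

$$C=\max_P\min_kI_k(P),$$

the maximum being over probability distributions. This is the capacity expression for degraded relay networks [3], [14]. Throughout, $0<R<C$.

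#### 1) The two-hop example

Let $G$ be a binary symmetric channel with crossover probability $0.1$. Let $H$ be one with crossover probability $0.001$, followed by an erasure with probability $1/2$.

| Channel | Capacity | $A$ | Exponent (1) at $R=0.3$ |
|---|---|---|---|
| $G$ | $0.368$ | $1.758$ | $0.325$ |
| $H$ | $0.343$ | $3.446$ | $0.429$ |

Connect them through a relay. A code that delivers the data and then confirms it end to end is limited by the smaller capacity and the smaller $A$. It gets the exponent $0.219$ in either order.

If $G$ comes first, the relay can finish decoding early. The first hop can then start confirming while the second is still carrying data, and the exponent rises to $0.325$. If $H$ comes first, the destination must wait for the relay, so $G$ cannot use its extra speed. Corollary IV.5 shows that $0.325$ and $0.219$ are the exact answers for the two orders.

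## III. Bounding the exponent with moving cuts

Upstream nodes see more, so the nodes come to know the message in order. This divides time into phases $j=0,\dots,K$, where nodes $0,\dots,j$ know the message during phase $j$.

**Definition III.1.** A *schedule* is a tuple $\mu=(\mu_0,\dots,\mu_K)$ of nonnegative vectors on $\mathcal X$ with $\sum_j|\mu_j|=1$. Its *rate* and *exponent* are

$$\mathsf R(\mu)=\min_{1\le k\le K}\ \min_{1\le c_0\le\dots\le c_{k-1}\le k}\ \sum_{j=0}^{k-1}I_{c_j}(\mu_j), \tag{3}$$

$$\mathsf E(\mu)=\min_{1\le k\le K}\ \min_{\substack{k\le c_k\le\dots\le c_K\\ c_j\in\mathcal F}}\ \sum_{j=k}^{K}D_{c_j}(\mu_j). \tag{4}$$

An empty minimum is $+\infty$. We call the sequences $(c_j)$ *paths*.

Phase $j$ has relative length $|\mu_j|$ and input distribution $\mu_j/|\mu_j|$. A path in (3) limits the data that can reach node $k$ before it decides. A path in (4) limits the evidence that can correct it afterwards. In both cases the obstruction may move downstream as time passes.

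**Theorem III.2 (Moving-cut bound).** For every network of Section II-B,

$$E(R)\le E^+(R):=\max\{\mathsf E(\mu):\mathsf R(\mu)\ge R\}.$$

The proof reads a schedule off a single run of the code. Let $\pi_{k,t}$ be the posterior probability of the true message at node $k$, that is, $\Pr(M=w|Z_k^t)$ evaluated at $w=M$. Put

$$L_{k,t}=\ln\pi_{k,t},\qquad \Lambda_{k,t}=\ln\frac{\pi_{k,t}}{1-\pi_{k,t}}.$$

We use $\Lambda_{k,t}$ only for $k\in\mathcal F$. For such $k$, rows of $W_k$ with the same $x_{\ge k}$ have the same support. Since $X_{\ge k,t}$ is a function of $Z_k^{t-1}$, no message is ever ruled out at node $k$, and $\Lambda_{k,t}$ is finite.

Let the encoders keep running after $\tau$. Let $\nu_{s,t}(x)$ count the times $s<i\le t$ with $X_i=x$.

**Lemma III.3.** Let $n=\lceil2N\rceil$ and $\Delta=N^{3/4}$. Along any sequence of codes with $N\to\infty$ and $|\mathcal M|\ge2$, the following hold with probability tending to one, simultaneously for all $0\le s\le t\le n$ and $k\le l$:

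$$L_{k,t}-L_{k,s}\le I_k(\nu_{s,t})+\Delta,\qquad L_{l,t}\le L_{k,t}+\Delta, \tag{5}$$

and, if $k,l\in\mathcal F$,

$$\Lambda_{k,t}-\Lambda_{k,s}\le D_k(\nu_{s,t})+\Delta,\qquad \Lambda_{l,t}\le\Lambda_{k,t}+\Delta. \tag{6}$$

*Proof:* Fix $k$ and write $z_i$ for the value of $Z_k$ at time $i$. Let $\omega$ be the smallest positive entry of $W_k$. Consider three predictions of $z_i$ from $Z_k^{i-1}$:

- $q_i$ is its conditional law.
- $p_i$ is its conditional law given also $M=w$, evaluated at $w=M$.
- $\bar p_i$, for $k\in\mathcal F$, is its conditional law given also $M\ne w$, evaluated at $w=M$.

By Bayes' rule, the increments of $L_{k,i}$ and $\Lambda_{k,i}$ are $\ln(p_i(z_i)/q_i(z_i))$ and $\ln(p_i(z_i)/\bar p_i(z_i))$.

Given the full past $(M,Z_1^{i-1})$, the law of $z_i$ is $W_k(\cdot|X_i)$. Hence $\prod_{s<i\le t}p_i(z_i)/W_k(z_i|X_i)$ has mean at most one. Markov's inequality and a union bound show that, with probability tending to one,

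$$\sum_{s<i\le t}\ln\frac{p_i(z_i)}{W_k(z_i|X_i)}\le\frac\Delta3\quad\text{for all }s,t. \tag{7}$$

*Growth of $\Lambda$.* The law $\bar p_i$ is a mixture of rows $W_k(\cdot|x')$ with $x'_{\ge k}=X_{\ge k,i}$. So $\ln(W_k(z_i|X_i)/\bar p_i(z_i))$ is bounded in magnitude by $\ln(1/\omega)$. By convexity of divergence, its mean given the full past is at most $d_k(X_i)$.

By Azuma–Hoeffding, its sum over $(s,t]$ exceeds $D_k(\nu_{s,t})+\Delta/3$ with probability $e^{-\Omega(\sqrt N)}$. A union bound and (7) give the first part of (6).

*Growth of $L$.* For a count vector $\nu$, let

$$g_\nu(z|x_{\ge k})=\frac{\sum_{x_{<k}}\nu(x)W_k(z|x)}{\sum_{x_{<k}}\nu(x)},$$

using any distribution when the denominator vanishes. For fixed $s,t,\nu$, the product $\prod_{s<i\le t}g_\nu(z_i|X_{\ge k,i})/q_i(z_i)$ has mean at most one, as one sees by conditioning on node $k$'s past. There are only polynomially many triples $(s,t,\nu)$. So, with probability tending to one, all these products are at most $e^{\Delta/3}$, including those with $\nu=\nu_{s,t}$.

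Again by Azuma–Hoeffding, with probability tending to one the number of occurrences of each pair $(x,z)$ in every interval $(s,t]$ is within $N^{2/3}$ of $\nu_{s,t}(x)W_k(z|x)$. Only pairs with $\nu_{s,t}(x)W_k(z|x)>0$ can occur, and for these $g_{\nu_{s,t}}(z|x_{\ge k})\ge\omega/n$. Therefore

$$\sum_{s<i\le t}\ln\frac{W_k(z_i|X_i)}{g_{\nu_{s,t}}(z_i|X_{\ge k,i})}=I_k(\nu_{s,t})+O(N^{2/3}\ln N).$$

The error term is eventually below $\Delta/3$. Adding the bound on the product and (7) gives the first part of (5).

*Moving the cut.* Let $u(w)$ and $v(w)$ be the posteriors of nodes $k$ and $l$ at time $t$. Given $Z_k^t$, the mean of $e^{L_{l,t}-L_{k,t}}$ is $\sum_{w:u(w)>0}v(w)\le1$. For finite cuts, the mean of $e^{\Lambda_{l,t}-\Lambda_{k,t}}$ given $Z_k^t$ is

$$\sum_wv(w)\frac{1-u(w)}{1-v(w)}.$$

This has expectation one, because $\mathbb E[u(w)|Z_l^t]=v(w)$. Markov's inequality and a union bound give the remaining claims. $\square$

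*Proof of Theorem III.2:* We may assume $\mathcal F\neq\emptyset$ and $E(R)>0$. Fix $0<\alpha<E(R)$, $0<R'<R$ and $0<\epsilon<1$. Take codes with $N\to\infty$, $\ln|\mathcal M|\ge NR'$ and $P_e\le e^{-N\alpha}$.

Every node knows $\tau$ and $\widehat M$. If $u$ is node $k$'s posterior at time $\tau$, then

$$\mathbb E[1-\pi_{k,\tau}]=\mathbb E\Big[1-\sum_wu(w)^2\Big]\le2\,\mathbb E[1-u(\widehat M)]=2P_e.$$

So, with probability tending to one, $1-\pi_{k,\tau}\le e^{\Delta-N\alpha}$ for all $k$. For large $N$ this implies

$$L_{K,\tau}\ge-\Delta,\qquad\Lambda_{k,\tau}\ge N\alpha-2\Delta\quad(k\in\mathcal F). \tag{8}$$

Markov's inequality also gives $\Pr(\tau\le(1+\epsilon)N)\ge\epsilon/(1+\epsilon)$. For large $N$ there is therefore a run on which (5), (6) and (8) hold and $\tau\le(1+\epsilon)N$. Fix such a run and define

$$T_k=\min\{t:L_{k,t}\ge-(K-k+1)\Delta\}\quad(1\le k\le K),$$

with $T_0=0$ and $T_{K+1}=\tau$. From (8), the second part of (5), and $L_{k,0}=-\ln|\mathcal M|$, we get

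$$1\le T_1\le\dots\le T_K\le\tau.$$

Put $\nu_j=\nu_{T_j,T_{j+1}}$.

Take a path in (3). Apply the first part of (5) within each phase. Apply the second part between phases, and once more to pass from $c_{k-1}$ to $k$. This gives

$$-K\Delta\le L_{k,T_k}\le-NR'+\sum_{j<k}I_{c_j}(\nu_j)+2K\Delta.$$

Next take a path in (4). Since $T_k-1<T_{c_k}$, we have $L_{c_k,T_k-1}<-\Delta$ and hence $\Lambda_{c_k,T_k-1}<0$. One step of (6) gives $\Lambda_{c_k,T_k}\le d^*+\Delta\le2\Delta$. Following the path with (6) and ending with (8) gives

$$N\alpha-2\Delta\le\Lambda_{c_K,\tau}\le2\Delta+\sum_{j\ge k}D_{c_j}(\nu_j)+2K\Delta.$$

Thus the schedule $\mu_j=\nu_j/\tau$ satisfies

$$\mathsf R(\mu)\ge\frac{R'-o(1)}{1+\epsilon},\qquad\mathsf E(\mu)\ge\frac{\alpha-o(1)}{1+\epsilon}.$$

Schedules form a compact set on which $\mathsf R$ and $\mathsf E$ are continuous. Letting $N\to\infty$, $\epsilon\to0$ and $R'\to R$ gives $E^+(R)\ge\alpha$. $\square$

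The same proof covers codes with common randomness, by conditioning every posterior on that randomness.

## IV. Passing an alarm down the network

The code has two layers. The first carries the data and need only succeed with probability tending to one. The second catches its mistakes and supplies the whole exponent.

Each relay will decode from its predecessor's codeword, so define

$$J_k(\mu)=|\mu|\,I(X_{k-1};Z_k|X_{\ge k})\quad(k<K),\qquad J_K=I_K.$$

Let $\mathsf R^-(\mu)$ be (3) with $J$ in place of $I$.

For now, fix a schedule with positive rational entries and $\mathsf R^-(\mu)>R$. Put $\lambda_j=|\mu_j|$ and $P_j=\mu_j/\lambda_j$. An *attempt* consists of $B$ blocks of $m$ channel uses, where every $B\lambda_j$ is an integer greater than $K$. Let $b_k=B\sum_{j<k}\lambda_j$. Phase $j$ consists of the blocks $b_j<b\le b_{j+1}$, and we write $P^b=P_j$ for these blocks.

### A. The data layer

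The second layer will need a node that knows the message to know what everyone should be sending.

**Lemma IV.1.** Let $B$ be sufficiently large and let $\eta>0$. There are codes of length $Bm$ for messages of $\lfloor mBR/\ln2\rfloor$ bits with the following properties. Each message $w$ has a *nominal input sequence* $\mathbf x(w)\in\mathcal X^{Bm}$. The inputs for a block are determined at its start, and node $k$ makes an estimate $\hat w_k$ at the end of block $b_k$. With probability tending to one as $m\to\infty$, averaged over $w$:

1. The inputs equal $\mathbf x(w)$ throughout.
2. Every $\hat w_k$ equals $w$.
3. For every $k$ and $b$, each entry of the joint type of $\mathbf x(w)$ and $Z_k$ in block $b$ is within $\eta$ of $P^b\times W_k$.

*Proof:* Let $\Gamma=\ln|\mathcal X|$, which bounds every $J_k(P^b)$. Choose $\epsilon>0$ and then $B$ so that

$$\gamma:=(1-\epsilon)B\,\mathsf R^-(\mu)-BR-K\Gamma>0.$$

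*The timetable.* Relay $k$ is to know the first $m\,a_k(b)$ nats of the message after block $b$. Set $a_0(b)=BR$, and for $1\le k<K$ set $a_k(0)=0$ and

$$a_k(b)=\min\{a_{k-1}(b-1),\ a_k(b-1)+(1-\epsilon)J_k(P^b)\}. \tag{9}$$

Induction on $k$ gives $a_k(b-1)\le a_k(b)\le a_{k-1}(b-1)$.

If $a_k(b)<BR$, there is a nondecreasing sequence $c(1),\dots,c(b)$ in $\{1,\dots,k\}$ with

$$a_k(b)\ge(1-\epsilon)\sum_{i\le b}J_{c(i)}(P^i)-(k-1)\Gamma. \tag{10}$$

This follows by induction on $b$. Append $c(b)=k$ to the sequence belonging to whichever term attains the minimum in (9). If it is the first term, then $k\ge2$ and the appended entry costs at most $\Gamma$.

For $1\le k\le K$, any nondecreasing sequence $c(1),\dots,c(b_k)$ in $\{1,\dots,k\}$ satisfies

$$\sum_{i\le b_k}J_{c(i)}(P^i)\ge B\,\mathsf R^-(\mu). \tag{11}$$

Indeed, in each phase choose the value of $c$ occurring there that has the smallest $J$. These choices form a path in (3). Together, (10), (11) and $\gamma>0$ force $a_k(b_k)=BR$ for every relay.

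*The codebooks.* Let $w[a]$ be the first $\lfloor ma/\ln2\rfloor$ bits of $w$. In block $b$, the codeword of node $K-1$ is indexed by $w[a_{K-1}(b-1)]$. For $1\le k<K$, the codeword of node $k-1$ is indexed by $w[a_k(b)]$. Each node is scheduled to know its index before the block, and that index determines all the downstream ones.

Starting from node $K-1$, draw each codeword memorylessly from the conditional law under $P^b$, given the downstream codewords that its index determines. The draws are otherwise independent across indices and blocks. This defines $\mathbf x(w)$. Relays use their estimated prefixes when transmitting.

The actual inputs are nominal until the first decoding error. It therefore suffices to bound the decoding errors when the inputs are $\mathbf x(w)$. In that case property 3, and typicality of the true codewords, follow from the law of large numbers.

*The relays.* If $a_k(b)>a_k(b-1)$, relay $k$ looks for the unique extension of its prefix that makes the codewords of nodes $k-1,\dots,K-1$ jointly typical with $Z_k$ in block $b$. It uses a default if there is no unique one.

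Here $J_k(P^b)>0$, and there are at most $2e^{m(1-\epsilon)J_k(P^b)}$ extensions. Each wrong one is typical with probability at most $e^{-m(J_k(P^b)-\delta)}$. For small $\delta$ the error probability vanishes.

*The destination.* It looks for the unique message whose nominal inputs are jointly typical with $Z_K$ in every block up to $b_K$, again with a default.

For $w'\ne w$, let $\beta\le b_{K-1}$ be the first block with $w'[a_{K-1}(\beta)]\ne w[a_{K-1}(\beta)]$. At most $2e^{m(BR-a_{K-1}(\beta-1))}$ messages have a given $\beta$. In blocks after $\beta$, all the indices of $w'$ differ from those of $w$, so its nominal inputs are independent of the outputs. It is therefore typical with probability at most $e^{-m(S-B\delta)}$, where

$$S=\sum_{\beta<b\le b_K}J_K(P^b).$$

Since $a_{K-1}(\beta-1)<BR$, we can take the sequence from (10) and extend it by the value $K$ up to block $b_K$. Then (11) gives

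$$a_{K-1}(\beta-1)+S\ge(1-\epsilon)B\,\mathsf R^-(\mu)-(K-1)\Gamma\ge BR+\gamma.$$

The union bound vanishes if $\delta<\gamma/B$. Some fixed choice of codebooks does at least as well as the average. $\square$

### B. The alarm layer

Put $\hat w_0=w$. Every node begins an attempt *calm*. Once *alarmed*, it stays so until the attempt ends. The rules are:

- For $k\ge1$ and $b>b_k$, node $k$ *tests* block $b$. The block passes if the inputs of nodes $k,\dots,K-1$ were those of $\mathbf x(\hat w_k)$, and the joint type of $\mathbf x(\hat w_k)$ and $Z_k$ is within $\eta$ of $P^b\times W_k$.

- At the end of block $b$, nodes update in the order $K,\dots,0$. A node $k$ with $b\ge b_k$ becomes alarmed if its test fails, if node $k+1$ is alarmed, or if some downstream estimate $\hat w_l$ has been made and differs from $\hat w_k$.

- The alarmed nodes thus form an initial segment $\{0,\dots,f-1\}$. Call $f$ the *front*. Let $f(b)$ be its value at the start of block $b$, and $f(B+1)$ its final value.

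- If $l=f(b)$ satisfies $1\le l\le K$ and $b>b_l$, then at each time $t$ of block $b$ the alarmed nodes send their components of $\psi_l(\mathbf x_t(\hat w_l))$. In every other case a node follows the data layer.

- If the destination is calm after block $B$, it stops and outputs $\hat w_K$. Otherwise all nodes begin a new attempt.

These rules use only available information. By downward induction on $k$, the estimates, states and inputs of nodes $k,\dots,K$ are functions of the past of $Z_k$. So an alarmed node can locate the front and compute what the node there expects.

An undetected error requires the front never to pass the destination. In nearly every block, the node at the front must then miss the strongest possible objection. The positions of the front will supply a path in (4).

**Theorem IV.2.** For every network of Section II-B and every schedule with $\mathsf R^-(\mu)>R$, we have $E(R)\ge\mathsf E(\mu)$.

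*Proof:* By continuity it suffices to treat schedules with positive rational entries, and we use the code above.

*One block.* Fix $\delta>0$. Condition on any past with $f(b)=l\in\{1,\dots,K\}$ and $b>b_l$. If the inputs of nodes $l,\dots,K-1$ are not those of $\mathbf x(\hat w_l)$, the test at node $l$ fails. Otherwise $Z_l$ is the result of sending $\mathbf x(\hat w_l)$ through the channel $V(z|x)=W_l(z|\psi_l(x))$.

Suppose $l\in\mathcal F$. The divergence in (2) is continuous on the types that can occur, and equals $D_l(P^b)$ at $Q=P^b\times W_l$. So for small $\eta$ and large $m$, the test passes with probability at most

$$e^{-m(D_l(P^b)-\delta)}. \tag{12}$$

Suppose $l\notin\mathcal F$. Then some pair $(x,z)$ has $W_l(z|x)>0=V(z|x)$. If $\eta<P^b(x)W_l(z|x)$, passing requires this impossible pair to occur. One choice of $\eta$ serves for all cuts and phases.

*One attempt.* Fix $w$ and suppose the destination accepts $\hat w_K\ne w$. Then $f$ is nondecreasing and $f(B+1)\le K$.

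If $i$ is the first node with $\hat w_i\ne w$, every earlier node is alarmed by the end of block $b_i$. Thus $f(b_i+1)\ge i$. Let $k$ be the largest index in $\{1,\dots,K\}$ with $f(b_k+1)\ge k$.

Every block $b_k<b\le B$ satisfies $f(b)\ge k$ and $b>b_{f(b)}$. To see the latter, suppose $l=f(b)$ and $b\le b_l$. Then $l>k$ and $f(b_l+1)\ge l$, contradicting the choice of $k$.

Call such a block *held* if $f(b+1)=f(b)$. Fewer than $K$ of these blocks are not held. In each held block, the test at node $f(b)$ passed.

Now fix one such sequence $f(1),\dots,f(B+1)$. It determines $k$ and the held blocks. Its probability is zero if some held block has $f(b)\notin\mathcal F$. Otherwise, successive conditioning and (12) bound its probability by

$$\exp\Big(-m\sum_{b\text{ held}}D_{f(b)}(P^b)+mB\delta\Big).$$

Each phase $j\ge k$ contains at least $B\lambda_j-K\ge1$ held blocks. Among their fronts, let $c_j$ be one that minimizes $D_{c_j}(P_j)$. Then $c_k,\dots,c_K$ is a path in (4), and

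$$\sum_{b\text{ held}}D_{f(b)}(P^b)\ge\sum_{j\ge k}(B\lambda_j-K)D_{c_j}(P_j)\ge B\,\mathsf E(\mu)-K^2d^*.$$

There are at most $(K+1)^{B+1}$ front sequences. For every $w$, the probability that an attempt ends in a wrong acceptance is therefore at most

$$P_u=(K+1)^{B+1}\exp\Big(-mB\Big[\mathsf E(\mu)-\delta-\frac{K^2d^*}{B}\Big]\Big).$$

If $\mathcal F$ is empty, that probability is zero.

*Repetition.* When the three properties of Lemma IV.1 hold, no alarm is raised. So the probability $p_m$ of a repeat, averaged over messages, tends to zero. Keep half of the messages, each with repeat probability at most $2p_m$. Attempts are independent given the message, so

$$Bm\le N\le\frac{Bm}{1-2p_m},\qquad P_e\le\frac{P_u}{1-2p_m}.$$

Letting $m\to\infty$ gives rate $R$ and exponent at least $\mathsf E(\mu)-\delta-K^2d^*/B$. Since $\delta$ can be made small and $B$ large, the theorem follows. $\square$

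### C. Networks for which the bounds meet

Call the network a *chain* if, for each relay $k$, the law $W_k(\cdot|x)$ depends only on $x_{k-1},\dots,x_{K-1}$. This allows half-duplex operation, self-interference and interference from downstream. When $K=2$ it is no restriction at all.

**Corollary IV.3.** For every chain and every $0<R<C$, we have $E(R)=E^+(R)$.

*Proof:* In a chain $J_k=I_k$ for all $k$, so $\mathsf R^-=\mathsf R$. Let $\mu$ attain $E^+(R)$. Let $\mu^\circ$ put a distribution attaining $C$ in phase $0$ and nothing elsewhere, so that $\mathsf R(\mu^\circ)=C$.

By concavity, $(1-\epsilon)\mu+\epsilon\mu^\circ$ has rate greater than $R$ and exponent at least $(1-\epsilon)\mathsf E(\mu)$. Apply Theorem IV.2, let $\epsilon\to0$, and compare with Theorem III.2. $\square$

**Corollary IV.4 (The relay channel).** For every discrete memoryless relay channel with feedback and every $0<R<C$,

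$$E(R)=\max\ \min\{D_1(\mu_1)+D_1(\mu_2),\ D_2(\mu_2)\}, \tag{13}$$

where the maximum is over schedules with

$$I_1(\mu_0)\ge R,\qquad I_2(\mu_0)+I_2(\mu_1)\ge R.$$

Here $I_1(P)=I(X_0;Y_1,Y_2|X_1)$ and $I_2(P)=I(X_0,X_1;Y_2)$. A term of (13) belonging to a cut that is not finite is read as $+\infty$.

*Proof:* Every path in (3) with $c_0=1$ has sum at least $I_1(\mu_0)$, and the only other path is $(2,2)$. Every path in (4) with $c_2=2$ has sum at least $D_2(\mu_2)$, and the only other possible path is $(1,1)$. $\square$

This also covers any number of relays when they all hear every output, since they then act as a single relay.

**Corollary IV.5 (Cascades).** Suppose $Y_k$ is the output of a channel $V_k$ with input $X_{k-1}$, the hops are independent, and the feedback is as in Section II-B. Let $C_k$ and $A_k$ be the constants of (1) for $V_k$. For $0<R<\min_kC_k$,

$$E(R)=\min_{i\le k}A_k\left(1-\frac R{C_i}\right).$$

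*Proof:* The network is a chain with $C=\min_kC_k$, and cut $k$ is finite exactly when $A_k<\infty$. Put $\theta_k=R/\min_{i\le k}C_i$, so the claimed value is $E^*=\min_kA_k(1-\theta_k)$.

We always have $I_k(\mu_j)\le C_k|\mu_j|$, and $D_k(\mu_j)\le A_k|\mu_j|$ for finite cuts. The constant paths in (3) force $\sum_{j<k}|\mu_j|\ge\theta_k$. The constant paths in (4) then give $\mathsf E(\mu)\le E^*$.

Conversely, set $\theta_0=0$, $\theta_{K+1}=1$ and $\lambda_j=\theta_{j+1}-\theta_j$. In phase $j$ use independent inputs: a capacity-achieving distribution on each hop $k>j$, and a letter $a$ attaining $A_k$ on each hop $k\le j$.

Consider a path in (3) for node $k$. If $c_j\le j$ for some $j$, its first $j$ entries form a path for node $j<k$, and induction on $k$ applies. Otherwise its sum is

$$\sum_{j<k}\lambda_jC_{c_j}\ge\theta_k\min_{i\le k}C_i=R.$$

Consider a path in (4) for node $k$. If $c_j>j$ for some $j$, its later entries form a path for node $j+1>k$, and downward induction applies. Otherwise its sum is $\sum_{j\ge k}\lambda_jA_{c_j}$. This is at least $E^*$, because $A_{c_j}\ge E^*/(1-\theta_{c_j})\ge E^*/(1-\theta_k)$. $\square$

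To compare (13) with Burnashev's line, suppose both cuts are finite and put $A^*=\max_P\min\{D_1(P),D_2(P)\}$. Restricting to $\mu_1=0$ gives the two-phase exponent $A^*(1-R/C)$.

The true curve is concave and lies between this line and $A^*$. The upper limit holds because moving $\mu_1$ into $\mu_2$ cannot lower the objective. For the cascade of $G$ followed by $H$, the curve is strictly above the line at every rate in $(0,C)$. Near capacity it is larger by the factor $3.446/1.758\approx1.96$.

## V. Conclusions

With feedback and variable-length codes, the reliability of a relay channel is determined by two quantities on each cut: a mutual information before the node behind the cut has decoded, and a divergence afterwards. The cuts share the channel inputs and must finish decoding in order. Those two constraints account for the entire tradeoff between rate and reliability, both for three nodes and for chains of any length.

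When a relay also overhears nodes earlier than its predecessor, Theorems III.2 and IV.2 differ in using $I_k$ or $J_k$ on the cuts $2\le k<K$. We have not determined the exponent in that case. We conjecture that the moving-cut bound can then be loose. An early node that races ahead leaves later relays holding information they cannot yet decode, and we see no way for them to forward it at full efficiency.
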